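\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lin}{lin}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Speed and position of invasion fronts]{Exact speed and position of
invasion fronts in models of tissue degradation and viral plaque growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems in which a diffusing agent is consumed while it converts an
immobile host, and the converted host releases new agent according to a general
age distribution. Examples are a model of tissue degradation by bacteria and
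classical models of viral plaques. For constant coefficients we find the
spreading speed and the exact threshold between linear and nonlinear selection
for the whole class. Our main result concerns heterogeneous media with no
structure at all, in any dimension. If the reaction rate exceeds a fixed
threshold, then the arrival time of the front is, up to a uniformly bounded
error, a multiple of the logarithm of the solution of one linear elliptic
equation. The operator in this equation involves neither the kinetics nor the
host density, and the estimate is uniform up to the Stefan limit. We also prove
that the fast-decaying entire fronts are in bijection with the positive null
solutions of that operator.
\end{abstract}
\maketitle
\tableofcontents

%=============================================
\section{Introduction}
%=============================================
This article is concerned with the time at which an infection reaches a given
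point of a tissue. Its starting point is the system
\begin{equation}\label{tissue}
 \partial_tu=\Delta u-u+w-\gamma ku(1-w),\qquad \partial_tw=ku(1-w),
\end{equation}
proposed in \cite{Ki} for the degradation of host tissue by bacteria. Here $u$ is
an enzyme concentration and $w$ is the fraction of degraded tissue. Hilhorst,
King and R\"oger showed that \eqref{tissue} tends to a Stefan-like problem as
$k\to\infty$ \cite{HKR1}. In \cite{HKR} they discovered that, for
$k>k_0=(1+2\gamma)\gamma^{-2}$, the minimal speed of travelling waves equals
$(\gamma(1+\gamma))^{-1/2}$. It is then independent of $k$ and larger than the
speed $c_{\lin}$ predicted by linearisation. Their proof rests on a first
integral of the travelling-wave equations.

Real tissue is not homogeneous, and in a heterogeneous medium there are no
travelling waves to work with. We consider on $\R^n$, $n\ge1$, the system
\begin{equation}\label{model}
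 \partial_tu=Lu-m(x)u-\rho(x)\,\partial_tw+\rho(x)\,\partial_t(\beta*w),\qquad
 \partial_tw=ku(1-w),
\end{equation}
where $L=\operatorname{div}(A(x)\nabla\,\cdot\,)$, $m$ is a decay rate, $\rho$ is
the host density and $k$ may depend on $(t,x)$. The measure $\beta(da)$ gives the
amount of agent released at age $a$ by one unit of converted host, and
$(\beta*w)(t)=\int w(t-a)\,\beta(da)$, with $w=0$ at negative times. The choice
$L=\Delta$, $m=1$, $\rho=\gamma$, $\beta(da)=da/\gamma$ gives \eqref{tissue}. An
exponential density $\beta$ gives the model of Yin and McCaskill \cite{YM} for a
viral plaque, in the case of irreversible adsorption. A point mass
$\beta=Y\delta_{a_0}$ gives the plaque model of Jones, Smith, Thieme and R\"ost
\cite{JSTR}, with burst size $Y$ and latent period $a_0$; see \cite{JST} for
distributed latent periods.

For constant coefficients the basic question is whether the speed is selected
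linearly and, if not, what it is. There are criteria for scalar equations
\cite{AW,LMN,AHR} and sufficient conditions for linear selection in monotone
systems \cite{WLL}, but nonlinearly selected speeds are known explicitly only in
special cases. Without the consumption term $-\rho\,\partial_tw$, the system
\eqref{model} belongs to the theory of Diekmann \cite{Di} and Thieme \cite{Th},
in which selection is linear. With this term, \cite{JSTR} gives an interval of
possible spreading speeds and reports that linear selection fails for some
parameters. Nonlinear selection is also seen in simulations of related plaque
models \cite{Hu}. As far as we know, neither the speed nor the threshold has been
determined for the plaque models. For a different two-component system, a minimal
speed that follows $c_{\lin}$ up to its maximum and then stays constant was
recently found in \cite{GIM}.

Much less is known in heterogeneous media. Asymptotic speeds exist for equations
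of Fisher--KPP type in periodic and random media \cite{GF}, and for some ignition
reactions in random media \cite{LZ}. For KPP equations the front has been located
up to a bounded error when the medium is periodic \cite{HNRR,Sh}. In general media
even the width of the front can be unbounded. This happens for KPP equations on
the line \cite{NRRZ,CDS} and for ignition reactions when $n\ge4$ \cite{Z2}. We
are not aware of an earlier formula that locates a reaction-diffusion front up to
a bounded error in arbitrary multidimensional media.

We prove such a formula for \eqref{model}. Let $\sigma>0$ be the root of the
Euler--Lotka equation $\int e^{-\sigma a}\beta(da)=1$, let $P$ be the bounded
solution of
\[
 (\sigma+m-L)P=u_0+\rho w_0,\qquad\text{and put}\qquad
 T(x)=-\frac1\sigma\log P(x).
\]
Theorem \ref{thm-position} states that, for compactly supported and other steep
data, \emph{the front passes $x$ at time $T(x)+O(1)$, uniformly in $x\in\R^n$},
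provided that $\inf\rho k$ exceeds a threshold. The threshold depends only on
$n$, on $\beta$ and on bounds for the coefficients. The coefficients are merely
measurable, no comparison principle for the system is used, and the Stefan limit
is included.

For constant coefficients, with $L=\Delta$, Theorem \ref{thm-speed} solves the
selection problem for every $\beta$. The spreading speed is
\begin{equation}\label{intro-speed}
 c_*=\begin{cases}c_{\lin}&\text{if }\rho k\le\kappa_0,\\[1mm]
 \dfrac{\sigma}{\sqrt{\sigma+m}}>c_{\lin}&\text{if }\rho k>\kappa_0,\end{cases}
 \qquad\text{where}\quad
 \kappa_0=\frac{\sigma+2m}{\sigma\int ae^{-\sigma a}\beta(da)}.
\end{equation}
For \eqref{tissue} these are the speed and the threshold of \cite{HKR}, and we
claim no novelty for that special case. Finally, Theorem \ref{thm-fronts} shows
that, in an arbitrary medium, the entire solutions with a fast-decaying leading
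edge correspond one-to-one to the positive solutions of $(\sigma+m-L)P=0$. It
also shows that the large-time profile of a solution near a point is determined
by the shape of $P$ near that point. The closest earlier results concern KPP
equations, for which entire solutions were built from solutions of the linearised
equation in \cite{HN,Z1}.

All of this comes from one identity: the Laplace transform in time of $u$, taken
at the exponent $\sigma$, equals $P$ at every point, whatever the kinetics. Exact
transform relations for fronts in homogeneous one-dimensional equations were
introduced by Brunet and Derrida \cite{BD}; see also \cite{BBD,BPT}. We combine
the identity with a second-moment argument of Paley--Zygmund type. Uniqueness
uses the familiar principle that order and conservation imply $L^1$-contraction
\cite{CT}, together with a Doeblin-type minorisation.

Section \ref{sec-id} contains the setting and the identity. In section
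\ref{sec-pos} we locate the front, in section \ref{sec-speed} we prove
\eqref{intro-speed}, and in section \ref{sec-fronts} we classify the fast fronts.
Section \ref{sec-concl} discusses the results and their limits.

%=============================================
\section{The integrated system and an exact identity}\label{sec-id}
%=============================================
We begin with the hypotheses and some notation. The coefficients are measurable,
$A$ is symmetric, and for some $\Lambda\ge1$
\[
 \Lambda^{-1}I\le A\le\Lambda I,\qquad 0\le m\le\Lambda,\qquad
 \Lambda^{-1}\le\rho\le\Lambda .
\]
The nonnegative Borel measure $\beta$ on $(0,\infty)$ has total mass
$|\beta|\in(1,\infty]$ and satisfies $\sup_t\beta([t,t+1])<\infty$. Then
$b(s)=\int e^{-sa}\beta(da)$ is finite, convex and strictly decreasing for $s>0$,
and $b(\sigma)=1$ for exactly one $\sigma>0$. When $m$ is constant we put
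\[
 \lambda_\infty=\sqrt{\sigma+m},\qquad c_\infty=\frac{\sigma}{\lambda_\infty},
 \qquad \kappa_0=\frac{\sigma+2m}{\sigma|b'(\sigma)|}.
\]

\begin{remark}
We use the following standard linear theory \cite{Ar,GT}. The semigroup
$S_t=e^{t(L-m)}$ satisfies $S_t1\le1$, and its kernel obeys
\begin{equation}\label{gauss}
 C^{-1}e^{-\Lambda t}t^{-n/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le
 Ct^{-n/2}e^{-|x-y|^2/(Ct)},\qquad C=C(n,\Lambda).
\end{equation}
Weak solutions of $(\partial_t-L+m)z=F$ with locally bounded $F$ satisfy local
H\"older and energy estimates. They are given by Duhamel's formula if $z$ and $F$
grow at most exponentially in $x$. Positive solutions of $LP=qP$ satisfy Harnack's
inequality, with a constant depending on $n$, $\Lambda$, $\sup|q|$ and the radius.
We write
\[
 R_s=(s+m-L)^{-1}=\int_0^\infty e^{-st}S_t\,dt,\qquad
 (\Gamma_K\phi)(t)=\int_0^\infty e^{-Kr}S_r\phi(t-r)\,dr .
\]
By \eqref{gauss}, the kernel of $R_s$ has a positive lower bound on
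$\{|x-y|\le1\}$.
\end{remark}

As is usual both for epidemic models \cite{Di,Th,JSTR} and for the Stefan problem,
we work with the cumulative exposure $z(t,x)=\int_0^tu(r,x)\,dr$. With
$g=u_0+\rho w_0$, the first equation of \eqref{model} becomes
\begin{equation}\label{z-eq}
 (\partial_t-L+m)z=F:=\rho\,(\beta*w-w)+g\one_{t\ge0}.
\end{equation}
Of the second equation we keep only an inequality.

\begin{definition}\label{def-sol}
Let $0\le g\in L^\infty(\R^n)$, $g\ne0$. A solution with source $g$ is a pair
$(z,w)$ of measurable functions on $\R\times\R^n$ that vanish for $t<0$, are
nondecreasing in $t$, and satisfy $w\le1$ and $z(t)=\int_0^tS_{t-r}F(r)\,dr$ for
$t\ge0$. It has rate at least $\kappa>0$ if
\begin{equation}\label{rate}
 w\ge1-e^{-\kappa z/\rho}.
\end{equation}
\end{definition}

Inequality \eqref{rate} holds for any kinetics with
$\rho\,\partial_tw\ge\kappa u(1-w)$. In the Stefan limit of \cite{HKR1}, where
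$w=1$ on $\{z>0\}$, it holds for every $\kappa$.

\begin{lemma}\label{lem-exist}
Let $k=k(x)\ge0$ and $u_0\ge0$ be bounded, let $0\le w_0\le1$, and let
$g=u_0+\rho w_0\neq0$. There is a unique solution with source $g$ such that
$w=1-(1-w_0)e^{-kz}$ for $t\ge0$. We call it the solution of \eqref{model}.
\end{lemma}

\begin{proof}
Take $K\ge\sup\rho k$. The problem is equivalent to
\begin{equation}\label{fixed}
 z=\Gamma_K\big[Kz-\rho w+g\one_{t\ge0}+\rho\,\beta*w\big].
\end{equation}
For $t\ge0$ the expression $Kz-\rho w+g$ is Lipschitz and nondecreasing in
$z\ge0$, and it equals $u_0$ at $z=0$. Hence the right-hand side of \eqref{fixed}
preserves the class of functions that vanish for $t\le0$ and are nondecreasing in
$t$. Picard iteration in this class and Gronwall's inequality give the result.
\end{proof}

For a function $\phi$ on $\R\times\R^n$ and $s>0$ we set
\[
 \hat\phi_s(x)=s\int_\R e^{-st}\phi(t,x)\,dt .
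\]
If $\phi\ge0$ is nondecreasing in $t$, then
\begin{equation}\label{cheb}
 \phi(t,x)\le e^{st}\hat\phi_s(x).
\end{equation}

\begin{proposition}\label{prop-id}
Every solution with source $g$ satisfies
\begin{equation}\label{laplace}
 \hat z_s=R_s\big[g-(1-b(s))\,\rho\hat w_s\big]\qquad\text{for all }s>0.
\end{equation}
In particular, with $P=R_\sigma g$ and $T=-\sigma^{-1}\log P$,
\begin{equation}\label{identity}
 \hat z_\sigma=P\qquad\text{and}\qquad z(t,x)\le e^{\sigma(t-T(x))}.
\end{equation}
\end{proposition}

\begin{proof}
Since $|F|\le C(1+t)$ for $t\geq0$, Fubini's theorem gives
$\hat z_s=R_s\hat F_s$. The transform of $\beta*w$ is $b(s)\hat w_s$, which proves
\eqref{laplace}. Now use $b(\sigma)=1$ and \eqref{cheb}.
\end{proof}

We call $P$ the \emph{potential} of the solution. It is positive and continuous.

\begin{definition}
The source $g$ is $M$-steep if $g\le M\min(1,P^2)$. It is steep if it is
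$M$-steep for some $M$.
\end{definition}

Every compactly supported source is steep, and so is the indicator function of a
half-space.

\begin{lemma}\label{lem-harnack}
There is $\ell=\ell(n,\Lambda,\sigma)>0$ such that the potential of an $M$-steep
source satisfies
\begin{equation}\label{harnack}
 P(y)\le Ce^{\ell|x-y|}P(x)\qquad\text{for all }x,y\in\R^n,
\end{equation}
with $C=C(n,\Lambda,\sigma,M)$. The same holds for positive solutions of
$(\sigma+m-L)P=0$ on $\R^n$. If $A=I$ and $m$ is constant, then for $M$-steep
sources $\ell$ can be replaced by any $\ell'>\lambda_\infty$, with $C$ depending
also on $\ell'$ and $m$.
\end{lemma}

\begin{proof}
We have $LP=(\sigma+m-g/P)P$, where $g/P\le M$ everywhere and $g/P\le1$ on
$\{P<1/M\}$. Join $x=x_0$ to $y=x_N$ by $N\le|x-y|+1$ steps of length at most one.
As long as $B_2(x_i)\subset\{P<1/M\}$, Harnack's inequality gives
$P(x_{i+1})\le e^\ell P(x_i)$, with $\ell$ independent of $M$. At the first index
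$i$ for which this inclusion fails, Harnack's inequality with a constant depending
on $M$ gives $P(x_i)\ge1/C$. Then
$P(y)\le M/\sigma\le CP(x_i)\le Ce^{\ell i}P(x)$. This proves \eqref{harnack}. For
solutions of the homogeneous equation only steps of the first kind are needed.

Let $A=I$ and let $m$ be constant. By \eqref{harnack}, $P$ is comparable to
$P*\one_{B_1}=g*R_\sigma\one_{B_1}$. Moreover, $R_\sigma\one_{B_1}$ is comparable
to $(1+|x|)^{-(n-1)/2}e^{-\lambda_\infty|x|}$. The latter function satisfies
\eqref{harnack} with any exponent $\ell'>\lambda_\infty$, and convolution with $g$
preserves this inequality.
\end{proof}

By \eqref{gauss} we can fix $K_1=K_1(n,\Lambda,\sigma)>0$ such that, for all
$s\ge K_1$, the kernel of $R_s$ is at most $\omega(x-y)$, where $\omega$ is bounded
away from the origin and
\begin{equation}\label{kernel}
 \int_{\R^n}\omega(y)e^{2\ell|y|}\,dy<\infty .
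\end{equation}
We put $\kappa_1=K_1/(1-b(2\sigma))$. This number does not depend on the source.

%=============================================
\section{Position of the front in an arbitrary medium}\label{sec-pos}
%=============================================
In this section we show that $T$ is the arrival time of the front. We assume that
\begin{equation}\label{fast}
 \text{(a)}\ \ \kappa>\kappa_1,\qquad\text{or}\qquad
 \text{(b)}\ \ A=I,\ \ m\text{ is constant and }\kappa>\kappa_0 .
\end{equation}
Constants $C$ depend only on $n,\Lambda,\beta,\kappa,M$ and, in case (b), on $m$.
No upper bound on the reaction rate enters.

\begin{theorem}[Position of the front]\label{thm-position}
Assume \eqref{fast}. There are $s>\sigma$ and $C$ such that every solution with an
$M$-steep source and rate at least $\kappa$ satisfies, for all $t$ and $x$,
\begin{gather}
 z(t,x)\le C\min\big(e^{s(t-T(x))},\,e^{\sigma(t-T(x))/2}\big),\label{envelope}\\
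 \int_{B_1(x)}w(t,y)\,dy\le Ce^{s(t-T(x))},\label{w-ahead}\\
 z(t,x)\ge1/C\quad\text{and}\quad w(t,x)\ge1/C\qquad\text{if }t\ge T(x)+C,
 \label{arrived}\\
 1-w(t,x)\le C\exp\big(-C^{-1}\beta\big((0,t-T(x)-C]\big)\big).\label{w-behind}
\end{gather}
\end{theorem}

For tissue degradation $\beta$ is a multiple of Lebesgue measure. The local average
of $w$ is then exponentially close to zero before the time $T(x)$ and
exponentially close to one after it. We prove the theorem by estimating $z$ on
either side of $T$. The first lemma is purely linear.

\begin{lemma}\label{lem-linear}
There are $p\in(1,2]$ and $V$ such that, with $s=p\sigma$,
\[
 0<V<\kappa(1-b(s))\qquad\text{and}\qquad R_{s+V}(P^p)\le CP^p .
\]
\end{lemma}

\begin{proof}
In case (a) take $p=2$ and $V=K_1$, and use \eqref{harnack} and \eqref{kernel}. In
case (b) the function
\[
 s\mapsto s+m+\kappa(1-b(s))-(s/\sigma)^2\lambda_\infty^2
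\]
vanishes at $\sigma$, and its derivative there is
$|b'(\sigma)|(\kappa-\kappa_0)>0$. We can therefore choose $p\in(1,2]$,
$0<V<\kappa(1-b(s))$ and $\ell'>\lambda_\infty$ with $\sqrt{s+m+V}>p\ell'$. The
kernel of $R_{s+V}$ is then integrable against $e^{p\ell'|x-y|}$, and the last part
of Lemma \ref{lem-harnack} applies.
\end{proof}

\begin{proposition}\label{prop-ahead}
With $p$ and $s$ as in Lemma \ref{lem-linear},
\[
 \hat z_s(x)+\int_{B_1(x)}\hat w_s(y)\,dy\le CP(x)^p .
\]
\end{proposition}

\begin{proof}
Since $V<\kappa(1-b(s))$, inequality \eqref{rate} gives a constant $\theta>0$ such
that
\[
 (1-b(s))\,\rho w\ge V\min(z,\theta)=Vz-V(z-\theta)_+ .
\]
By \eqref{identity}, $(z-\theta)_+$ vanishes for
$t\le t_0(x):=T(x)+\sigma^{-1}\log\theta$. Its transform at $s$ is therefore at most
\[
 s\int_{t_0}^\infty e^{-st}z\,dt\le p\,e^{-(s-\sigma)t_0}\hat z_\sigma
 =p\,\theta^{1-p}P^p .
\]
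Hence $V\hat z_s-(1-b(s))\rho\hat w_s\le CP^p$. Steepness gives $g\le MP^p$. All
functions in \eqref{laplace} are bounded, so the resolvent identity turns it into
\begin{equation}\label{resolvent}
 \hat z_s=R_{s+V}\big[g+V\hat z_s-(1-b(s))\rho\hat w_s\big].
\end{equation}
Lemma \ref{lem-linear} now yields $\hat z_s\le CP^p$. Since $\hat z_s\ge0$, we also
obtain from \eqref{resolvent} that
\[
 (1-b(s))R_{s+V}(\rho\hat w_s)\le R_{s+V}(g+V\hat z_s)\le CP^p .
\]
The lower bound on the kernel of $R_{s+V}$ completes the proof.
\end{proof}

\begin{proposition}\label{prop-behind}
Let $h(t,x)=e^{\sigma t}P(x)$. Then $z\le C\sqrt h$.
\end{proposition}

\begin{proof}
By \eqref{harnack} there is $t_1>0$ such that $P(y)\le\frac14e^{\sigma t_1}P(x)$
whenever $|x-y|\le1$. Fix $x$ and put $H(y)=e^{-\sigma t_1}P(y)/P(x)$. Since
$S_tP\le e^{\sigma t}P$, we have $S_{t_1}H(x)\le1$. Moreover,
\[
 \sqrt H=\tfrac12(1+H)-\tfrac12(1-\sqrt H)^2\le\tfrac12(1+H)-\tfrac18\one_{B_1(x)} .
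\]
By \eqref{gauss} there is thus $\delta>0$, independent of $x$, with
$S_{t_1}\sqrt H(x)\le1-\delta$. In other words,
\begin{equation}\label{jensen}
 S_{t_1}\sqrt{h(t)}\le(1-\delta)\sqrt{h(t+t_1)} .
\end{equation}

Let $D(t)=z(t)-z(t-1)$. As $w$ is nondecreasing with total variation at most one,
\[
 F(t)-F(t-1)\le\Lambda\sup_r\beta([r,r+1])+M .
\]
Duhamel's formula gives $D(t+t_1)\le S_{t_1}D(t)+C_1$. Choose $B>0$ with
$\delta B^2=C_1$. We claim that $D\le B\sqrt h$. This is true for $t\le0$. Suppose
that it holds at time $t$, and consider a point at time $t+t_1$. If $h\le B^2$
there, then $D\le h\le B\sqrt h$ by \eqref{identity}. Otherwise \eqref{jensen}
gives $D\le(1-\delta)B\sqrt h+C_1\le B\sqrt h$. This proves the claim, and we
conclude by summing $z(t)=\sum_{j\ge0}D(t-j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-position}]
The two propositions and \eqref{cheb} give \eqref{envelope} and \eqref{w-ahead}.
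The identity $\hat z_\sigma=P$ reads
\[
 \sigma\int_\R e^{-\sigma r}z(T(x)+r,x)\,dr=1 .
\]
By \eqref{envelope} there is $r_0$, independent of $x$, such that the set $|r|>r_0$
contributes at most $1/2$. Monotonicity in time then gives
$z(T(x)+r_0,x)\ge\frac12e^{-\sigma r_0}$. Together with \eqref{rate}, this is
\eqref{arrived}.

By \eqref{harnack} the oscillation of $T$ on unit balls is bounded. Hence
$w\ge1/C$ on $B_1(x)$ from the time $T(x)+C$ on. Duhamel's formula on $(t-1,t)$ and
\eqref{gauss} give
\[
 z(t,x)\ge\int_0^1S_rF(t-r)(x)\,dr\ge C^{-1}\beta\big((0,t-1-T(x)-C]\big)-\Lambda .
\]
Inserting this in \eqref{rate} proves \eqref{w-behind}.
\end{proof}

Questions about the position of the front are now questions about the Green
function of $\sigma+m-L$. We record two answers.

\begin{corollary}\label{cor-shape}
Let $g$ have compact support.
\begin{enumerate}
\item If $A=I$ and $m$ is constant, then
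\[
 T(x)=\frac{|x|}{c_\infty}+\frac{n-1}{2\sigma}\log(1+|x|)+O(1).
\]
Thus, for arbitrary $\rho(x)$ and $k(t,x)$ with $\inf\rho k>\kappa_0$, the front
stays for large $t$ within a bounded distance of the sphere of radius
$c_\infty t-\frac{n-1}{2\lambda_\infty}\log t$.
\item If $(A,m)$ is a stationary ergodic random field, then almost surely
$T(x)=\mu(x)+o(|x|)$ as $|x|\to\infty$. The function $\mu$ is deterministic,
convex, positively homogeneous and positive away from the origin. For
$\kappa>\kappa_1$ the asymptotic shape of the invaded region is therefore
$\{\mu\le1\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $P^y=R_\sigma\one_{B_1(y)}$. By the maximum principle outside a large ball, $P$
is comparable to $P^0$. This gives (1).

For (2) we follow the usual argument for Lyapunov exponents \cite{Sz}. We have
$P^{y'}\le1/\sigma$ everywhere and $P^y\ge P^y(y')/C$ on $B_2(y')$. The maximum
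principle outside $B_1(y')$ gives $P^y(x)\ge P^y(y')P^{y'}(x)/C$. For a suitable
constant $C_0$, the stationary function $d(y,x)=C_0-\log P^y(x)$ is therefore
nonnegative and satisfies the triangle inequality. By \eqref{gauss} and
\eqref{harnack},
\[
 |x-y|/C-C\le d(y,x)\le C(1+|x-y|).
\]
Kingman's theorem gives the almost sure convergence of $d(0,jx)/j$ for rational
$x$. By the triangle inequality and the upper bound, the limit is invariant under
all translations and hence deterministic. The same two facts extend the
convergence uniformly to all directions and show that the limit is convex.
\end{proof}

%=============================================
\section{Selection of the spreading speed}\label{sec-speed}
%=============================================
In this section $A=I$, the coefficients $m,\rho,k$ are constant, and
$\kappa=\rho k$. We assume that the uninfected state is unstable, that is,
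\begin{equation}\label{unstable}
 \kappa(|\beta|-1)>m .
\end{equation}

\subsection{The dispersion relation}
The function $e^{st-\lambda x_1}$ solves the linearisation of \eqref{z-eq}, without
source, if and only if
\[
 \lambda^2=Q(s):=s+m+\kappa(1-b(s)).
\]
The function $Q$ is increasing and strictly concave, with $Q(0+)<0<Q(\sigma)$. Let
$s_0\in(0,\sigma)$ be its zero. We put $\lambda(s)=\sqrt{Q(s)}$ for $s>s_0$, and
$c_{\lin}=\inf_{s>s_0}s/\lambda(s)$. Note that $\lambda(\sigma)=\lambda_\infty$ for
every $\kappa$.

\begin{lemma}\label{lem-disp}
The number $c_*=\min_{s_0<s\le\sigma}s/\lambda(s)$ satisfies
\begin{align*}
 c_*&=c_{\lin}<c_\infty\quad\text{if }\kappa<\kappa_0,\\
 c_*&=c_{\lin}=c_\infty\quad\text{if }\kappa=\kappa_0,\\
 c_*&=c_\infty>c_{\lin}\quad\text{if }\kappa>\kappa_0 .
\end{align*}
Moreover, \eqref{unstable} holds automatically if $\kappa\ge\kappa_0$.
\end{lemma}

\begin{proof}
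The ratio $\lambda(s)/s$ tends to zero at both ends of $(s_0,\infty)$. Its
derivative has the sign of $s\lambda'-\lambda$, which is strictly decreasing
because $\lambda$ is strictly concave. So the ratio increases up to a unique
maximum point and then decreases. At $s=\sigma$ its derivative has the sign of
\[
 \sigma Q'(\sigma)-2Q(\sigma)=\sigma|b'(\sigma)|(\kappa-\kappa_0).
\]
This gives the three cases. If $\kappa\ge\kappa_0$, concavity gives
$Q(0+)\le Q(\sigma)-\sigma Q'(\sigma)\le-Q(\sigma)<0$, which is \eqref{unstable}.
\end{proof}

Let $w_\infty=1$ if $m=0$ or $|\beta|=\infty$. Otherwise let $w_\infty$ be the
positive root of the final-size equation $1-w=\exp(-\kappa(|\beta|-1)w/m)$.

\begin{theorem}[Spreading speed]\label{thm-speed}
For nonzero compactly supported data the solution of \eqref{model} satisfies
\begin{alignat*}{2}
 \lim_{t\to\infty}\ \sup_{|x|\ge ct}w(t,x)&=0&\qquad&\text{for }c>c_*,\\
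 \liminf_{t\to\infty}\ \inf_{|x|\le ct}w(t,x)&\ge w_\infty&&\text{for }0<c<c_* .
\end{alignat*}
In particular, selection is nonlinear if and only if $\kappa>\kappa_0$, and the
constant $\kappa_0$ in \eqref{fast} cannot be lowered.
\end{theorem}

\subsection{The linear lower bound}
Put $f(z)=1-e^{-kz}$. Since $f(z)\le w\le f(z)+w_0$, formula \eqref{fixed} with
$K=\kappa$ gives
\begin{equation}\label{lower}
 z\ge\Gamma_\kappa\big[\kappa z-\rho f(z)+\rho\,\beta*f(z)\big]
 \ge\Gamma_\kappa\big[\rho\,\beta*f(z)\big].
\end{equation}
The last expression is of the type treated in \cite{Di,Th}. As $\beta$ may be
singular or infinite, we include a proof of the resulting bound, by Cram\'er's
change of measure. Let
\[
 \iota(c)=\liminf_{t\to\infty}\inf_{|x|\le ct}z(t,x).
\]

\begin{lemma}\label{lem-cramer}
We have $\iota(c')>0$ for $0<c'<c_{\lin}$.
\end{lemma}

\begin{proof}
Fix $c\in(c',c_{\lin})$. By \eqref{lower}, $z\ge\mathcal J*(f(z)/k)$, where $*$ now
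denotes convolution in space-time and $\mathcal J$ is $\kappa$ times the kernel of
$\Gamma_\kappa$, convolved in time with $\beta$. Let
\[
 \varphi(\xi)=\int e^{\xi(y_1-ct)}\,\mathcal J(dt,dy).
\]
For $\xi>0$ and $s=c\xi$ we have $\varphi(\xi)=\kappa b(s)/(s+m+\kappa-\xi^2)$ if the
denominator is positive, and $\varphi(\xi)=\infty$ otherwise. Thus
$\varphi(\xi)\le1$ would imply $\xi^2\le Q(s)$ and $c\ge c_{\lin}$. For $\xi\le0$,
symmetry in $y$ gives $\varphi(\xi)\ge\kappa|\beta|/(m+\kappa)>1$. Hence
$\varphi>1$ on $\R$.

Let $J_N$ be the restriction of $(1-1/N)\mathcal J$ to $(0,N]\times B_N$, and let
$\varphi_N$ be the corresponding integral. For large $N$ the function $y_1-ct$ takes
each sign on a set of positive $J_N$-measure, so $\varphi_N(\pm\infty)=\infty$. The
compact sets $\{\varphi_N\le1\}$ decrease and have empty intersection. We fix $N$
with $\min\varphi_N>1$ and write $J=J_N$. Its mass $|J|$ exceeds one. For some
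$\theta>0$ we have $z\ge J*\min(z,\theta)$, and by induction
\begin{equation}\label{iterate}
 z\ge J^{*j}*\min(z,\delta)\qquad\text{if }0<\delta\le\theta|J|^{-j}.
\end{equation}

Let $\xi$ minimise $\varphi_N$. The probability measure
$e^{\xi(y_1-ct)}J/\varphi_N(\xi)$ has mean $(\bar t,c\bar te_1)$ for some
$\bar t>0$. By Chebyshev's inequality, for large $j$ its $j$-th convolution power
gives mass at least $1/2$ to the ball of radius $j^{2/3}$ about
$j(\bar t,c\bar te_1)$. So $J^{*j}$ gives this ball mass at least
$\frac12\varphi_N(\xi)^je^{-Cj^{2/3}}$, which grows exponentially. The ball is
covered by polynomially many unit balls. Thus, for a large $j$, there are $t_*>0$
and $d>1$ with $(d-1)/t_*>c'$ and
\[
 J^{*j}\big((0,t_*]\times B_1(y)\big)\ge1
\]
for some $y$ with $|y|=d$. By rotation invariance this holds for all such $y$.

Let $r>d+1$. By \eqref{iterate} and monotonicity in time, $z(t,\cdot)\ge\delta$ on
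$B_r$ implies $z(t+t_*,\cdot)\ge\delta$ on $B_{r+d-1}$. Since $\hat z_\sigma>0$, the
open sets $\{z(t,\cdot)>0\}$ increase to $\R^n$. The iteration can therefore be
started at some time with some small $\delta>0$, and $\iota(c')\ge\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-speed}}
Let $s\in(s_0,\sigma]$ satisfy $s/\lambda(s)=c_*$. We have $b(s)\ge1$ and
$\rho\hat w_s\le g+\kappa\hat z_s$. Hence \eqref{laplace} gives
\[
 (Q(s)-\Delta)\hat z_s\le b(s)g .
\]
As $\hat z_s$ is bounded, it follows that $\hat z_s\le Ce^{-\lambda(s)|x|}$. By
\eqref{cheb}, $z\le Ce^{-\lambda(s)(|x|-c_*t)}$. Since $w\le w_0+kz$, the first
assertion follows.

For $c<c_*$ we have $\iota(c)>0$. This follows from Lemma \ref{lem-cramer} if
$\kappa\le\kappa_0$, and from Theorem \ref{thm-position} and Corollary
\ref{cor-shape} if $\kappa>\kappa_0$. The functions $f(z)$ and $\kappa z-\rho f(z)$
are nonnegative and nondecreasing. Fatou's lemma in the first inequality of
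\eqref{lower} therefore gives, for $c'<c$,
\[
 \iota(c')\ge\Phi(\iota(c)),\qquad
 \Phi(\zeta)=\frac{\kappa\zeta+\rho(|\beta|-1)f(\zeta)}{m+\kappa}.
\]
Inserting intermediate speeds, we obtain $\iota(c')\ge\Phi^j(\iota(c))$ for every
$j$. Starting from any $\zeta\in(0,\infty)$, the iterates of $\Phi$ tend to
$f^{-1}(w_\infty)\in(0,\infty]$. Since $w\ge f(z)$, the second assertion follows.
\qed

%=============================================
\section{Existence, uniqueness and attractivity of fast fronts}\label{sec-fronts}
%=============================================
We return to heterogeneous media and study the profile of the front. Let $k=k(x)$
be bounded and measurable, with $\rho k\ge\kappa$, and assume \eqref{fast}. We keep
the notation $f(z)=1-e^{-kz}$. We fix $K\ge\max(K_1,1+\sup\rho k)$ and write
\[
 \Gamma=\Gamma_K,\qquad\Pi=KR_{\sigma+K},\qquad
 \mathcal N(z)=Kz-\rho f(z)+\rho\,\beta*f(z).
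\]
The following notion replaces the fast-decaying travelling wave of \cite{HKR}.

\begin{definition}\label{def-front}
A fast front is a continuous weak solution $z\ge0$ of
\[
 (\partial_t-L+m)z=\rho\,\big(\beta*f(z)-f(z)\big)\qquad\text{on }\R\times\R^n
\]
that is nondecreasing in $t$ and has the following property. There are $s>\sigma$,
$C$ and a function $\tau$ with $|\tau(x)|\le C(1+|x|)$ such that
\[
 z(\tau(x),x)\ge1/C,\qquad
 z(t,x)\le C\min\big(e^{s(t-\tau(x))},\,e^{\sigma(t-\tau(x))/2}\big).
\]
Its potential is $P=\hat z_\sigma$, and again $T=-\sigma^{-1}\log P$.
\end{definition}

The second bound in the minimum follows from the first whenever $u=\partial_tz$ is
bounded.

\begin{theorem}[Classification and convergence]\label{thm-fronts}\
\begin{enumerate}
\item The map $z\mapsto\hat z_\sigma$ is a bijection from the set of fast fronts
onto the set of positive solutions of
\begin{equation}\label{harmonic}
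 (\sigma+m-L)P=0\qquad\text{on }\R^n .
\end{equation}
\item Let each of $z_1,z_2$ be either a fast front or a solution of \eqref{model}
with steep source, and let $P_1,P_2$ be their potentials. Let $(x_j)$ be a sequence
such that
\[
 \frac{P_1(x_j+y)}{P_1(x_j)}-\frac{P_2(x_j+y)}{P_2(x_j)}\to0
 \qquad\text{locally uniformly in }y.
\]
If $z_i$ is not a fast front, assume also that $P_i(x_j)\to0$. Then
\[
 z_1(T_1(x_j)+r,x_j)-z_2(T_2(x_j)+r,x_j)\to0,
\]
uniformly for $r$ bounded above.
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

\subsection{The potential of a fast front}
If $P$ is a positive solution of \eqref{harmonic}, then it grows at most
exponentially by \eqref{harnack}. Hence $S_tP=e^{\sigma t}P$ and $\Pi P=P$.

\begin{lemma}\label{lem-front}
The potential of a fast front solves \eqref{harmonic}. Every fast front, and every
solution of \eqref{model} with steep source, satisfies \eqref{harnack},
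\eqref{envelope}, $\Pi P\le P$ and
\begin{equation}\label{with-error}
 z=\Gamma\mathcal N(z)+E .
\end{equation}
Here $E=0$ for a fast front, and $\widehat{|E|}_\sigma\le CP^2$ otherwise.
\end{lemma}

\begin{proof}
For a fast front, Definition \ref{def-front} shows that $P$ is comparable to
$e^{-\sigma\tau}$. So $\tau-T$ is bounded and \eqref{envelope} holds. Add $K'z$ to
both sides of the equation, apply Duhamel's formula on $(r,t)$, and let
$r\to-\infty$. For large $K'$ the initial term vanishes by \eqref{gauss}, and
\[
 z=\Gamma_{K'}\big[K'z-\rho f(z)+\rho\,\beta*f(z)\big].
\]
The transform of this equation at $\sigma$ is $P=K'R_{\sigma+K'}P$, which gives
\eqref{harmonic}. Now $S_{t-r}z(r)\le e^{\sigma r}S_{t-r}P=e^{\sigma t}P$, so the
initial term vanishes for every $K'>0$. In particular we may take $K'=K$.

For a solution of \eqref{model} we have $P=\Pi P+R_{\sigma+K}g\ge\Pi P$ and
$0\le\rho(w-f(z))\le g\one_{t\ge0}$. Thus \eqref{fixed} gives \eqref{with-error}
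with $\widehat{|E|}_\sigma\le3R_{\sigma+K}g$. This is at most $CP^2$ by steepness,
\eqref{harnack} and \eqref{kernel}.
\end{proof}

\subsection{Convergence and uniqueness}
We prove part (2). Replace $z_i$ by $z_i(\,\cdot+T_i(x_j),\cdot\,)$, so that $P_i$
is replaced by $P_i/P_i(x_j)$. We suppress the index $j$. On balls of any fixed
radius about $x_j$, the new potentials are bounded above and below, their
difference tends to zero, and the transforms of the errors in \eqref{with-error}
tend to zero. Put
\[
 Z=z_1-z_2,\qquad G=\widehat{|Z|}_\sigma,\qquad
 q=\sup_{R>0}\ \limsup_{j\to\infty}\ \sup_{B_R(x_j)}\frac{G}{P_1}\in[0,2].
\]
We claim that $q=0$.

Suppose that $q>0$, and let $0<\eps<q/4$. Along a subsequence there are points
$y_j$, at bounded distance from $x_j$, with $G(y_j)\ge(q-\eps)P_1(y_j)$. A common
bounded shift in time leaves $G/P_1$ unchanged, so we may assume that
$P_1(y_j)=1$. Then $P_2(y_j)\to1$, and for large $j$
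\begin{equation}\label{tails}
 G\le P_1+P_2\le Ce^{\ell|x-y_j|},\qquad |T_1(x)|+|T_2(x)|\le C(1+|x-y_j|),
\end{equation}
with $C$ independent of $\eps$ and $j$.

Write $\rho(f(z_1)-f(z_2))=\nu Z$ with $0\le\nu(t,x)\le K-1$, and define the linear
operator
\[
 \mathcal T\phi=\Gamma\big[(K-\nu)\phi+\beta*(\nu\phi)\big].
\]
For $\phi\ge0$ we have $\mathcal T\phi\ge\Gamma\phi$. Since $b(\sigma)=1$, the
transform of $\mathcal T\phi$ at $\sigma$ is $\Pi\hat\phi_\sigma$. By
\eqref{with-error}, $Z$ equals $\mathcal TZ$ up to the errors, and
\[
 |\mathcal TZ|=\mathcal T|Z|-2\min(\mathcal TZ_+,\mathcal TZ_-).
\]
Taking transforms at $y_j$, we obtain
\begin{equation}\label{contraction}
 q-\eps\le\Pi G(y_j)-2I_j+o(1),\qquad
 I_j:=\sigma\int_\R e^{-\sigma t}\min(\Gamma Z_+,\Gamma Z_-)(t,y_j)\,dt .
\end{equation}
By \eqref{tails} and \eqref{kernel}, the contribution to $\Pi G(y_j)$ from outside a
large ball about $y_j$ is uniformly small. The definition of $q$ and the inequality
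$\Pi P_1\le P_1$ then give $\Pi G(y_j)\le q+o(1)$. Hence
\begin{equation}\label{small}
 \limsup_{j\to\infty}I_j\le\eps/2 .
\end{equation}

We now bound $I_j$ from below. The transform of $Z_\pm$ is
$\frac12(G\pm(P_1-P_2))$. We have $\Pi|P_1-P_2|(y_j)\to0$, and
$\Pi G(y_j)\ge q-\eps-o(1)$ by \eqref{contraction}. If $\pi$ denotes the kernel of
$\Pi$, then for both signs and large $j$
\[
 \int_\R\int_{\R^n}\pi(y_j,x)\,\sigma e^{-\sigma t}Z_\pm(t,x)\,dx\,dt\ge q/4 .
\]
By \eqref{envelope}, $e^{-\sigma t}z_i\le CP_ie^{-\alpha|t-T_i|}$ for some
$\alpha>0$. In view of \eqref{tails} and \eqref{kernel}, the integrand is bounded by
one integrable function of $(t,x-y_j)$, independent of $\eps$ and $j$. So there is
$R$, also independent of $\eps$ and $j$, such that the set
$\{|t|\le R,\ 1/R\le|x-y_j|\le R\}$ contributes at least $q/8$. On this set
$\pi(y_j,x)e^{-\sigma t}$ is bounded. Therefore
\[
 \int_{-R}^R\int_{B_R(y_j)}Z_\pm\,dx\,dt\ge\delta_1 .
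\]
The lower bound in \eqref{gauss} gives $\Gamma Z_\pm(t,y_j)\ge\delta_2$ for
$R+1\le t\le R+2$, and so $I_j\ge\delta_3$. The constants $\delta_i>0$ do not depend
on $\eps$. For small $\eps$ this contradicts \eqref{small}. Hence $q=0$.

In particular, $\int e^{-\sigma t}|Z(t,x_j)|\,dt\to0$. The functions $Z(\cdot,x_j)$
are locally equicontinuous by the H\"older estimate, and they are uniformly small
near $-\infty$ by \eqref{envelope}. This proves part (2).

If two fast fronts have the same potential, then part (2) applies to every constant
sequence $x_j=x$ and shows that they coincide. So the map in part (1) is injective.

\subsection{Existence}
Let $P$ be a positive solution of \eqref{harmonic}. For $\eps>0$ put
\[
 P_\eps=\Pi\min(\eps P,1),\qquad g_\eps=K\big(\min(\eps P,1)-P_\eps\big).
\]
Since $\Pi P=P$ and $\Pi1\le1$, we have $0\le g_\eps\le K$. The resolvent identity
gives $P_\eps=R_\sigma g_\eps$. From \eqref{harnack}, \eqref{kernel} and the lower
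bound on the kernel of $\Pi$ we obtain
\begin{equation}\label{approx}
 P_\eps\ge C^{-1}\min(\eps P,1),\qquad
 0\le\eps P-P_\eps=\Pi(\eps P-1)_+\le C\eps^2P^2 .
\end{equation}
Hence $g_\eps\le C\min(\eps P,1)^2$, and $g_\eps$ is $M$-steep with $M$ independent
of $\eps$.

Take the solution of \eqref{model} with $u_0=g_\eps$ and $w_0=0$, and let
$z_\eps(t,x)$ be its first component $z$ at time $t-\sigma^{-1}\log\eps$. The
transform of $z_\eps$ at $\sigma$ is $P_\eps/\eps$. By \eqref{approx} it converges
to $P$ locally uniformly, while $g_\eps\to0$ locally uniformly. The bounds
\eqref{envelope} and \eqref{arrived} hold for $z_\eps$, with
$-\sigma^{-1}\log(P_\eps/\eps)$ in place of $T$ and with constants independent of
$\eps$.

By the H\"older and energy estimates, a subsequence converges locally uniformly to
a function $z$, and the spatial gradients converge weakly in $L^2_{\rm loc}$. The
bound $z_\eps\le e^{\sigma t}P$ allows us to pass to the limit in
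$\beta*f(z_\eps)$. Thus $z$ is a fast front, with $\tau=-\sigma^{-1}\log P+C$. By
\eqref{envelope} and dominated convergence, $\hat z_\sigma=P$. This completes the
proof of Theorem \ref{thm-fronts}. \qed

\subsection{Compactly supported data}
In two cases the limiting front can be named at once.

\begin{corollary}\label{cor-conv}
Let $z$ be the solution of \eqref{model} with a compactly supported source.
\begin{enumerate}
\item If $n=1$, there is a fast front $z_+$ such that
$z(T(x)+r,x)-z_+(T(x)+r,x)\to0$ as $x\to+\infty$.
\item Let $A=I$, let $m,\rho,k$ be constant, and let $\rho k>\kappa_0$. For a unit
vector $e$, the fast front with potential $e^{-\lambda_\infty e\cdot x}$ is a
travelling wave $\Psi(t-e\cdot x/c_\infty)$, with $\Psi$ independent of $e$. As
$|x|\to\infty$ we have $z(T(x)+r,x)\to\Psi(r)$ and
\[
 \sigma T(x)=\lambda_\infty|x|+\frac{n-1}2\log\frac{2\pi|x|}{\lambda_\infty}
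 -\log\int_{\R^n}\frac{e^{\lambda_\infty y\cdot x/|x|}}{2\lambda_\infty}\,g(y)\,dy
 +o(1).
\]
\end{enumerate}
In both cases the convergence is uniform for $r$ bounded above.
\end{corollary}

\begin{proof}
(1) To the right of the support of $g$, the potential $P$ solves \eqref{harmonic}
and tends to zero, and $AP'<0$ there. Continuing it to the left by the ordinary
differential equation gives a positive solution on $\R$. Let $z_+$ be the
corresponding fast front, and apply Theorem \ref{thm-fronts}(2).

(2) The form of the front follows from uniqueness and from invariance under
translations and rotations. The formula for $T$ is the standard asymptotic
expansion of the kernel of $(\lambda_\infty^2-\Delta)^{-1}$. It shows that
$P(x_j+y)/P(x_j)\to e^{-\lambda_\infty e\cdot y}$ locally uniformly if
$|x_j|\to\infty$ and $x_j/|x_j|\to e$. Theorem \ref{thm-fronts}(2) applies again.
\end{proof}

%=============================================
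\section{Conclusions}\label{sec-concl}
%=============================================
We close with the mechanism behind the results, some consequences for the models,
and the questions that remain.

\subsection{The role of the exponent $\sigma$}
The sign of $1-b(s)$ in \eqref{laplace} explains the selection law. For $s<\sigma$
the reaction is a net source of agent. Depletion of the host weakens it, so the
linearisation gives an upper bound. For $s>\sigma$ the reaction is a net sink, and
this upper bound is lost. The speed is obtained by minimising the linear
dispersion relation over $s\le\sigma$ only, and selection is nonlinear exactly when
the unconstrained minimiser lies beyond $\sigma$.

For \eqref{tissue} we have $\sigma=1/\gamma$ and the conservation law
\[
 \partial_t\big(e^{\lambda_\infty x-\sigma t}(u+\gamma w)\big)
 =\partial_x\big(e^{\lambda_\infty x-\sigma t}(\partial_xu-\lambda_\infty u)\big)
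\]
in one dimension. On a wave of speed $c_\infty$ it integrates to
$u'=\gamma c_\infty(u-w)$, the first integral used in \cite{Ki,HKR}. Identity
\eqref{identity} is the form of this relation that survives in every medium and
for every release law.

\subsection{Discussion}
For the plaque model with $\beta=Y\delta_{a_0}$ and an inoculum placed at time
zero, we have
\[
 \sigma=\frac{\log Y}{a_0},\qquad \kappa_0=\frac1{a_0}+\frac{2m}{\log Y}.
\]
With diffusivity $D$ and no decay, the plaque therefore expands at exactly the
speed $\sqrt{D\log Y/a_0}$ as soon as the mean adsorption time $1/(\rho k)$ is at
most the latent period. In contrast, $c_{\lin}\le2\sigma/\lambda(2\sigma)$ tends to
zero as $\rho k\to\infty$. Within these models, the slowing of plaques at high
adsorption rates is an artefact of linearisation.

For tissue degradation, the robustness of the speed observed in \cite{HKR} holds in
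a much stronger form. Above the threshold, and for a given source $g$, arbitrary
variations of the degradation rate and of the host density change the arrival time
by a bounded amount, however far the infection travels. Variations of the
diffusivity and of the decay rate do matter, and they act only through the Green
function of $\sigma+m-L$.

The method needs an immobile host and a release law that is the same at every
point. We have not determined the speed in a general medium when
$\inf\rho k\le\kappa_1$, nor the logarithmic corrections to the position for
constant coefficients when $\rho k\le\kappa_0$. We expect that in periodic and
stationary ergodic media the speed is given, for all rates, by the linear
dispersion relation restricted to $s\le\sigma$.

\end{document}
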